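\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp growth of gaussian averages]{Sharp growth with the dimension of gaussian averaging and maximal averaging operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the standard gaussian measure on $\mathbb{R}^d$ and every $1\le p<\infty$, we find the exact order of growth in $d$ of the best $L^p$ bound for averages over balls, uniform in the radius. It is $\Lambda_p^d$, where $\Lambda_p$ is explicit and $\Lambda_1=2/\sqrt3$. The centered maximal operator grows at the same rate (in the weak sense if $p=1$). When $p>1$, the weak type constants have exact order $d^{-1/(2p)}\Lambda_p^d$. We also show that in high dimensions, the best $L^1$ bound for averages valid for all rotationally invariant measures equals the reciprocal of the measure of a spherical cap of radius $\pi/3$.
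\end{abstract}

\maketitle

\section{Introduction}

For Lebesgue measure on $\mathbb{R}^d$, the averages $A_r$ over euclidean balls are contractions on $L^p$, and by a theorem of E. M. Stein the centered maximal operator $M$ has $L^p$ bounds independent of $d$ when $p>1$, cf. \cite{StSt}. Finite radial measures behave differently. Exponential lower bounds for $M$ were found in \cite{A1} for $p=1$, and in \cite{AlPe}, \cite{Cri} for $p$ near $1$. In the case of the standard gaussian measure $\gamma$, A. Criado and P. Sj\"ogren \cite{CriSjo} obtained them for all $p<\infty$. J. M. Aldaz then proved \cite[Theorem 4.3]{A2} that for $\gamma$, for $1\le p<\infty$ and for $d$ large,
\begin{equation}\label{old}
1.019^{d/p}<\sup_{r>0}\|A_r\|_{L^p\to L^{p,\infty}}\le \sup_{r>0}\|A_r\|_{L^p\to L^p}\le(2+\varepsilon)^{d/p}.
\end{equation}

Later improvements of the upper bound came from results on arbitrary measures, cf. \cite{A3}, \cite{A4}, \cite{A5}: the $L^1$ norm of $A_r$ and the weak type $(1,1)$ constant of $M$ never exceed the kissing number of $\mathbb{R}^d$. By \cite{KaLe}, this replaces $2+\varepsilon$ with $1.321$, and the recent bound of OpenAI for spherical codes, in the numerical form given in \cite[Lemma 2.4]{La}, yields $1.317$. As far as we know, the true exponential rate had not been determined for any $p$.

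Here we determine the rate for every $p$, together with the power of $d$ that accompanies it. Our main result, Theorem \ref{gauss}, says that for $\gamma$,
$$
\sup_{r>0}\|A_r\|_{L^1\to L^1}\asymp\|M\|_{L^1\to L^{1,\infty}}\asymp\left(\frac2{\sqrt3}\right)^d=(1.1547\ldots)^d,
$$
while if $1<p<\infty$,
\begin{gather*}
\sup_{r>0}\|A_r\|_{L^p\to L^p}\asymp\|M\|_{L^p\to L^p}\asymp\Lambda_p^d,\\
\sup_{r>0}\|A_r\|_{L^p\to L^{p,\infty}}\asymp\|M\|_{L^p\to L^{p,\infty}}\asymp d^{-1/(2p)}\Lambda_p^d.
\end{gather*}
The implicit constants depend only on $p$, and $\Lambda_p$ is given in closed form by (\ref{Lambda}); for instance, $\Lambda_2=1.0177\ldots$. In particular, a single radius accounts for the norm of the maximal operator, up to a factor independent of the dimension.

Section 2 fixes the notation. Section 3 deals with an arbitrary rotationally invariant measure. There we show that for $d$ large the optimal $L^1$ bound for averages is exactly $1/\kappa_d\asymp\sqrt d\,(2/\sqrt3)^d$, where $\kappa_d$ is the normalized area of a cap of angular radius $\pi/3$, and that the optimal weak type bound for $M$ has the same order. Thus, under rotational invariance the kissing number gets replaced by its classical volumetric lower bound. Small balls are treated by adapting the random covering argument of E. Lindenstrauss \cite{Lin} (cf. also \cite{NaTa}) to measures which need not be locally comparable. Section 4 contains a dimension free maximal inequality for spherical caps. The gaussian measure is studied in Section 5. As in \cite{CriSjo}, we slice balls into spherical caps, and then we reduce the problem to maximizing a function of two variables.

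\section{Notation and preliminary facts}

Balls $B(x,r)$ are euclidean and open, and measures are Borel and finite on bounded sets. For $x$ in the support of $\mu$ we set
$$
A_{r,\mu}f(x):=\frac1{\mu B(x,r)}\int_{B(x,r)}f\,d\mu,\qquad M_\mu f(x):=\sup_{r>0}A_{r,\mu}|f|(x),
$$
usually dropping the subscript $\mu$. Given $J\subset(0,\infty]$, the operator $M_J$ is obtained by allowing only radii with $r/|x|\in J$, where $r/0=\infty$. The weak type constant $\|T\|_{L^p\to L^{p,\infty}}$ is the least $K$ such that $\alpha\,\mu\{|Tf|>\alpha\}^{1/p}\le K\|f\|_p$ for all $f$ and $\alpha>0$. By Fubini's Theorem,
\begin{equation}\label{fubini}
\|A_r\|_{L^1\to L^1}\le\sup_y\int_{B(y,r)}\frac{d\mu(x)}{\mu B(x,r)}.
\end{equation}

Throughout, $d$ is assumed to be large. The threshold for $d$, the positive constants $c,C$, and the constants implicit in $\lesssim$ and $\asymp$, may depend on $p$ and on other parameters declared to be fixed, but not on $d$ or $\mu$. We write $p'=p/(p-1)$. By the Marcinkiewicz theorem, a maximal averaging operator with weak type $(1,1)$ constant $K$ has $L^p$ norm $\lesssim K^{1/p}$ for $p>1$.

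Let $v_d$ be the volume of the unit ball, so $v_{d-1}\asymp\sqrt d\,v_d$. We denote by $\sigma$ the normalized area on $\mathbb{S}^{d-1}$, and by $\sigma(\theta)$ the measure of a cap of angular radius $\theta$. For $0<\theta\le\pi/2$,
$$
\sigma(\theta)=\frac{v_{d-1}}{d\,v_d}\,\sin^{d-1}\theta\int_0^1\frac{(d-1)s^{d-2}\,ds}{\sqrt{1-s^2\sin^2\theta}}.
$$
The integral increases with $\theta$, whence
\begin{equation}\label{cap}
d^{-1/2}\sin^{d-1}\theta\lesssim\sigma(\theta)\le\tfrac12\sin^{d-1}\theta.
\end{equation}
Moreover, uniformly on compact subsets of $(0,\pi/2)$,
\begin{equation}\label{cap2}
\sigma(\theta)\asymp d^{-1/2}\sin^d\theta,\qquad \sigma'(\theta)/\sigma(\theta)=(1+o(1))\,d\cot\theta.
\end{equation}
The ball $B(e_1,\beta)$ meets the sphere $\{|y|=t\}$ in a cap whose angular radius $\theta(\beta,t)$ is given by
\begin{equation}\label{theta}
\cos\theta(\beta,t)=\frac{1+t^2-\beta^2}{2t},
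\end{equation}
with $\theta=0$ or $\pi$ if the right hand side is $>1$ or $<-1$. For $\beta\le1$ we have $\theta(\beta,t)\le\arcsin\beta$, and
\begin{equation}\label{mono}
\theta(\beta,t)\ge\theta(\beta,t_0)\quad\text{whenever}\quad (1-\beta^2)/t_0<t\le t_0.
\end{equation}
Also, since $\beta^{1/4}\sqrt{1-\beta^2/4}$ decreases for $\beta^2\ge4/5$,
\begin{equation}\label{threequarters}
\sin\theta(\beta,1)=\beta\sqrt{1-\beta^2/4}\ge\tfrac{\sqrt3}2\,\beta^{3/4}\qquad(0.9\le\beta\le1).
\end{equation}
Writing $\hat x=x/|x|$, we record the identity
\begin{equation}\label{polar}
|x-y|^2=(|x|-|y|)^2+|x||y||\hat x-\hat y|^2.
\end{equation}

Let $T_\theta g(\omega)$ be the mean of $g$ over the cap of center $\omega\in\mathbb{S}^{d-1}$ and radius $\theta$, and let $M_{\mathbb S}g:=\sup_{0<\theta\le\pi} T_\theta|g|$. We shall use two published results about the sphere. First, $M_{\mathbb S}$ has weak type $(1,1)$ constant $O(d)$ (P. M. Knopf \cite{Kn}, with a correction by H.-Q. Li \cite{Li}), so
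\begin{equation}\label{knopf}
\|M_{\mathbb S}\|_{L^p\to L^p}\lesssim d\qquad(1<p<\infty).
\end{equation}
Second, by W. Beckner's theorem \cite{Be}, for $0<\rho<1$ the operator that multiplies spherical harmonics of degree $k$ by $\rho^k$ is a contraction from $L^2(\sigma)$ to $L^{1+\rho^{-2}}(\sigma)$.

\section{Rotationally invariant measures}

In this section $\mu$ is rotationally invariant, and $\nu$ is its image under $x\mapsto|x|$. Set $\kappa=\kappa_d:=\sigma(\pi/3)\asymp d^{-1/2}(\sqrt3/2)^d$.

\begin{theorem}\label{radial}
Let $\mu$ range over all rotationally invariant measures on $\mathbb{R}^d$. For $d$ large enough,
$$
\sup_\mu\sup_{r>0}\|A_{r,\mu}\|_{L^1\to L^1}=\frac1{\kappa_d}
\quad\text{and}\quad
\frac1{\kappa_d}\le\sup_\mu\|M_\mu\|_{L^1\to L^{1,\infty}}\le\frac C{\kappa_d}.
$$
If $1<p<\infty$, the corresponding suprema of the weak and of the strong type $(p,p)$ constants, both for $A_{r,\mu}$ and for $M_\mu$, are $\asymp\kappa_d^{-1/p}$.
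\end{theorem}

We need three lemmas. The last two will also be applied to the gaussian measure.

\begin{lemma}\label{shell}
Let $0<r\le a$ and $\beta=r/a$. For every $y\in\mathbb{R}^d$,
$$
\int_{\{a\le|x|\le a+r/d\}}\frac{\mathbf 1_{B(y,r)}(x)}{\mu B(x,e^{-1/d}r)}\,d\mu(x)\lesssim\sqrt d\,(1-\beta^2/4)^{-d/2}.
$$
\end{lemma}

\begin{proof}
Let $m$ be the measure of the shell of integration. Its points in $B(y,r)$ form an angle at most $\arcsin\beta$ with $y$, so they have measure at most $\beta^{d-1}m$. If $x,x'$ lie in the shell and $|\hat x-\hat x'|\le(1-3/d)\beta$, then $|x-x'|<e^{-1/d}r$ by (\ref{polar}). Hence, by (\ref{cap}), the denominator is $\gtrsim d^{-1/2}(\beta\sqrt{1-\beta^2/4})^{d-1}m$.
\end{proof}

The random selection in the next proof comes from \cite{Lin} and \cite{NaTa}. A ball cannot be enlarged in the radial direction without losing control of its measure, so we enlarge it in the angular directions only. The radial direction is handled by the usual Besicovitch argument about angles.

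\begin{lemma}\label{small}
For each fixed $b\in(0,1)$,
$$
\|M_{(0,b]}\|_{L^1\to L^{1,\infty}}\lesssim d^3(1-b^2/4)^{-d/2}.
$$
\end{lemma}

\begin{proof}
Let $0\le f\in L^1(\mu)$. Averages are left continuous in $r$, so rational radii suffice. It is therefore enough to estimate $\mu E$, where $E$ is a bounded Borel subset of the support, on which there is a Borel function $r(x)\le b|x|$, taking finitely many values, such that $B_x:=B(x,r(x))$ satisfies $\mu B_x<\int_{B_x}f\,d\mu$. By compactness, $\inf_E\mu B_x>0$. Put
$$
E_k:=\{x\in E: e^{-(k+1)/d}<r(x)\le e^{-k/d}\}.
$$
Applying Lemma \ref{shell} to at most $2d$ shells, with $r=e^{-k/d}$ and $\beta\le be^{1/d}$, we get, for all $k$ and $y$,
\begin{equation}\label{W}
\int_{E_k}\frac{\mathbf 1_{B_x}(y)}{\mu B_x}\,d\mu(x)\le W:=Cd^{3/2}(1-b^2/4)^{-d/2}.
\end{equation}

Define a metric $\varrho$ by
$$
\varrho(x,y)^2:=(1-\tfrac1d)|x-y|^2+\tfrac1d(|x|-|y|)^2=|x-y|^2-\tfrac1d|x||y||\hat x-\hat y|^2,
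$$
and let $B_x^*:=\{y:\varrho(x,y)<r(x)\}\supset B_x$. On a sphere centered at $0$, these two sets have the form $\{|\hat y-\hat x|<\lambda\ell\}$ and $\{|\hat y-\hat x|<\ell\}$, with $\lambda=(1-1/d)^{-1/2}$. The area of the latter is proportional to $\int_0^\ell s^{d-2}(1-s^2/4)_+^{(d-3)/2}ds$, so $\mu B_x^*\le\lambda^{d-1}\mu B_x\le2\mu B_x$.

We select points in order of increasing $k$. At stage $k$, let $E_k'$ be what is left of $E_k$ after removing the sets $B_x^*$ of all previously selected points, and select the points of a Poisson process on $E_k'$ with intensity $d\mu(x)/(W\mu B_x)$. Let $N(y)$ be the number of selected $x$ with $y\in B_x$. The expectation $S$ of $\sum\mu B_x$, the sum being over all selected points, satisfies
$$
\frac1W\sum_k\mathbb{E}\,\mu E_k'=S\le\int f\ \mathbb{E}N\,d\mu.
$$
Since the sets $E_k'$ and the selected $B_x^*$ cover $E$, we have $\mu E\le(W+2)S$. Thus it suffices to show that $\mathbb{E}N(y)\lesssim d\log d$.

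Fix $y$, and call a selected $x$ a {\em hit} if $y\in B_x$; then $|y|>(1-b)|x|$. Given the previous stages, the number of hits at stage $k$ is Poisson, with mean $q_k\le1$ by (\ref{W}). Since $q_k\le2(1-e^{-q_k})$, we see that $\mathbb{E}N(y)$ is at most twice the expected number of stages containing a hit.

Say that a hit $x$ is {\em axial} if $\operatorname{dist}(x,\mathbb{R}y)<|x-y|/2$, that is, if $x-y$ forms an angle less than $\pi/6$ with $y$ or with $-y$. At most two stages contain axial hits. Otherwise there would be a hit $x$ and a later hit $x'$ such that $x-y$ and $x'-y$ form an angle less than $\pi/3$. Then $|x-x'|\le\max\{|x-y|,|x'-y|\}<r(x)$, contradicting $x'\notin B_x^*$. If a hit $x$ is not axial, then $|x||\hat x-\hat y|\ge|x-y|/2$, so
$$
\varrho(x,y)^2\le\Big(1-\frac{1-b}{4d}\Big)r(x)^2,\quad\text{and thus}\quad B\Big(y,\frac{1-b}{8d}\,r(x)\Big)\subset B_x^*.
$$
Every later hit $x'$ must then have $r(x')>(1-b)r(x)/(8d)$, which leaves only $O(d\log d)$ further stages.
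\end{proof}

\begin{lemma}\label{large}
Suppose that $\Gamma\ge1$ and that for all $a>0$ and $\beta\in[0.9,1]$,
\begin{equation}\label{H}
\nu\big((4(1-\beta)a,a]\big)\le\Gamma\beta^{-3d/4}\,\mu B(ae_1,\beta a).
\end{equation}
Then $\|M\|_{L^1\to L^{1,\infty}}\le C(\Gamma+1.14^d)$, with $C$ absolute.
\end{lemma}

\begin{proof}
By Lemma \ref{small}, the constant of $M_{(0,0.95]}$ is $\lesssim1.14^d$. Put $\beta_j=e^{-j/d}$, and cover $(0.95,\infty]$ by $(1,\infty]$ and the intervals $(\beta_{j+1},\beta_j]$, $0\le j\le d/15$. Let $J$ be one of these intervals, let $f\ge0$, and let $E=\{M_Jf>1\}$. For $x\in E$ choose a ball $B_x$, admissible for $M_J$, with $\mu B_x<\int_{B_x}f\,d\mu$.

If $J=(1,\infty]$, then $0\in B_x$, and (\ref{H}) with $\beta=1$ yields $\nu([0,|x|])\le(\Gamma+1)\mu B_x$ for every $x\in E$. Hence $\mu E\le2\Gamma\|f\|_1$.

If $J=(\beta_1,1]$, by left continuity we may take $B_x=B(x,\beta_x|x|)$ with $\beta_x<1$. The intervals $I_x=(4(1-\beta_x)|x|,|x|]$ satisfy $\nu I_x\le e\Gamma\int_{B_x}f\,d\mu$. Countably many of them have the same union as the whole family, so it is enough to bound the measure of a finite union. Discarding redundant intervals, we may assume that no point lies in more than two. If $y\in B_x$, then one of the numbers $|y|/2$, $|y|$, $4|y|$ belongs to $I_x$. So the corresponding balls overlap at most $6$ times, and $\mu E\le6e\Gamma\|f\|_1$.

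Finally, let $J=(\beta_{j+1},\beta_j]$ with $j\ge1$. Set $q=4(1-\beta_{j+1})\le0.4$, $I_n=(q^{n+1},q^n]$ for $n\in\mathbb{Z}$, and $m(a)=\mu B(ae_1,\beta_{j+1}a)$. For $a\in I_n$ we have $(q^{n+1},a]\subset(qa,a]$, so (\ref{H}) implies
\begin{equation}\label{distr}
\nu\{a\in I_n:m(a)\le\lambda\}\le\Gamma e^{3(j+1)/4}\lambda\qquad(\lambda>0).
\end{equation}
As $1-\beta_j\ge q/8$, the balls $B(x,\beta_j|x|)$ with $|x|\in I_n$ lie in $\{q^{n+5}<|y|<q^{n-1}\}$. Let $F_n$ be the integral of $f$ over this annulus, so $\sum F_n\le6\|f\|_1$. If $a\in I_n$, $|\omega|=1$ and $a\omega\in E$, then
$$
m(a)<\int_{B(a\omega,\beta_ja)}f\,d\mu\le F_n.
$$
By (\ref{cap}), the mean over $\omega$ of this integral is at most $\frac12\beta_j^{d-1}F_n\le e^{-j}F_n$. We use Chebyshev's inequality on each sphere, and then (\ref{distr}) at the levels $\lambda=e^{-i}F_n$, $0\le i\le j$, to get
\begin{align*}
\mu\{x\in E:|x|\in I_n\}&\le\int_{I_n\cap\{m\le F_n\}}\min\Big\{1,\frac{e^{-j}F_n}{m(a)}\Big\}\,d\nu(a)\\
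&\lesssim\Gamma(1+j)e^{-j/4}F_n.
\end{align*}
Now sum over $n$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
For the lower bounds we place a small atom at the origin, as is done in \cite{A3} with discrete measures. If $\mu=\varepsilon\delta_0+\sigma$ and $f=\mathbf 1_{\{0\}}$, then on the unit sphere $A_rf\to\varepsilon/(\varepsilon+\kappa)$ as $r\downarrow1$. So $\sup_r\|A_r\|_{L^p\to L^{p,\infty}}\ge\varepsilon^{1-1/p}/(\varepsilon+\kappa)$. Let $\varepsilon\to0$ if $p=1$, and take $\varepsilon=\kappa$ otherwise.

By (\ref{mono}) with $t_0=1$, (\ref{threequarters}) and (\ref{cap}), every $\mu$ satisfies (\ref{H}) with $\Gamma=C/\kappa$. Lemma \ref{large} and interpolation then give all the upper bounds, save for the exact inequality $\|A_r\|_{L^1\to L^1}\le1/\kappa$.

To prove it, we may take $r=1$. Let $k(s,t)=k(t,s):=\sigma\{\omega:|s\omega-te_1|<1\}$ and $m(s):=\int k(s,s')\,d\nu(s')$. By (\ref{fubini}), we must show that for every $t\ge0$,
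\begin{equation}\label{goal}
\kappa\int\frac{k(s,t)}{m(s)}\,d\nu(s)\le1.
\end{equation}
Convexity of $(s,s')\mapsto|s\omega-s'e_1|$ shows that $k(s,s')\ge k(a,a)\ge\kappa$ when $s,s'\le a<1$. Near $(1,1)$ we have $k(s,s')=\sigma(\theta)$ with $\cos\theta=(s^2+s'^2-1)/(2ss')$, and at $(1,1)$, $\cot\theta\,\partial_s\theta=-1/3$. Hence, by (\ref{cap2}), there is an absolute $\varepsilon\in(0,1/10)$ such that
\begin{equation}\label{kss}
k(s,s')\ge s^{-(d-1)/2}k(1,s')\qquad\text{for } s,s'\in O:=[1,1+\varepsilon].
\end{equation}

Suppose $t>\varepsilon$, and fix $\eta>0$ much smaller than $\varepsilon^2$. The range $s\le1-\eta$ contributes at most $\kappa/k(1-\eta,1-\eta)=o(1)$ to (\ref{goal}). The range $s\ge1+\eta$ contributes $o(1)$, by Lemma \ref{shell} applied to at most $2d$ shells. If $|s-1|,|s'-1|<\eta$, then $k(s,t)\le\sigma(\arccos(\varepsilon/4))$ and $k(s,s')\gtrsim e^{-C\eta d}\kappa$ with $C$ absolute, so the remaining range contributes $o(1)$ as well.

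Suppose $t\le\varepsilon$. Then only $Z:=[0,1/2)$, $I:=[1/2,1)$ and $O$ contribute. Put
$$
X=\kappa\,\nu I,\qquad Y=\int_Ok(1,s)\,d\nu(s),\qquad N=2\kappa\,\nu Z.
$$
By the law of cosines, $k=1$ on $Z\times Z$, $k\ge\sigma(\arccos\frac14)\ge2\kappa$ on $Z\times I$, and $k(s,s')\ge k(1,s')$ on $I\times O$. Together with (\ref{kss}), this gives $m\ge\nu Z+2X$ on $Z$, $m\ge X+Y+N$ on $I$, and $m(s)\ge s^{-(d-1)/2}(X+Y)$ on $O$. Furthermore, for $s\in O$, (\ref{cap}) and (\ref{kss}) yield
$$
k(s,t)\le\tfrac12s^{1-d}\le s^{-(d-1)/2}\,\frac{k(1,s)}{2\kappa}.
$$
Using $\kappa\le1/4$, and with the convention $0/0=0$, the left hand side of (\ref{goal}) is at most
\[
\frac N{4(X+N)}+\frac X{X+Y+N}+\frac Y{2(X+Y)}\le\frac{X+\frac34(Y+N)}{X+Y+N}\le1.\qedhere
\]
\end{proof}

\section{Maximal averages over spherical caps}

Estimate (\ref{knopf}) would be enough to find the exponential rates for $\gamma$. To avoid losing powers of $d$ we need the following lemma. Interpolating between a good $L^2$ bound, obtained from multipliers, and a crude bound at another exponent, is a familiar device in dimension free estimates, cf. for instance \cite{Bou}.

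\begin{lemma}\label{caps}
Fix $p\in(1,\infty)$, $\theta_*\in(0,\pi/2)$ and $L>0$, and let
$$
T^*g:=\sup\{T_\theta|g|:|\theta-\theta_*|\le Ld^{-1/4}\}.
$$
There is a $q>p$, independent of $d$, such that $\|T^*g\|_{L^q(\sigma)}\lesssim\|g\|_{L^p(\sigma)}$.
\end{lemma}

\begin{proof}
The values $s=\sin\theta$ fill an interval $J$ of length $O(d^{-1/4})$, contained in a fixed compact subset of $(0,1)$. Let $U_sg(\omega)$ be the mean of $g(\sqrt{1-s^2|\xi|^2}\,\omega+s\xi)$ for $\xi$ uniform in the unit ball of $\omega^\perp$. This is the average over the cap of radius $\theta$ with respect to the weight $\langle\omega,\cdot\rangle\in[\cos\theta,1]$, so $U_s|g|\asymp T_\theta|g|$. Hence it suffices to bound $U^*g:=\sup_{s\in J}|U_sg|$.

By the Funk--Hecke theorem, $U_s$ acts on harmonics of degree $k$ as a scalar $m_k(s)$. Testing on $(y_1+iy_2)^k$ at $\omega=e_1$, we find that $m_k(s)=\mathbb{E}\zeta^k$, where $\zeta=\sqrt{1-s^2|\xi|^2}+is\xi_2$. Now $|\zeta|^2=1-s^2Y$, where $Y=|\xi|^2-\xi_2^2$ has the beta distribution with parameters $(d-2)/2$ and $3/2$. The derivatives of $\zeta$ in $s$ are bounded, so for each fixed $n\ge0$,
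$$
|\partial_s^n\zeta^k|\lesssim(1+k)^ne^{-ks^2Y/2}\lesssim Y^{-n}e^{-ks^2Y/4}.
$$
Considering separately $Y\ge1/2$ and $Y<1/2$, we obtain
\begin{equation}\label{mult}
|m_k^{(n)}(s)|\lesssim e^{-ck}+e^{-cd}\qquad(s\in J).
\end{equation}

First we show that $\|U^*\|_{L^p\to L^p}\lesssim1$ for every $p\in(1,\infty)$. Lagrange interpolation at $n$ equally spaced points of $J$ gives $U_s=\sum_{j=1}^n\ell_j(s)U_{s_j}+R_s$, where $|\ell_j|\lesssim1$ on $J$. Each $U_{s_j}$ is a contraction, so we only need to bound $R^*g:=\sup_{s\in J}|R_sg|$. Interpolation reproduces polynomials of degree less than $n$, so by Taylor's formula, for smooth $g$,
$$
R^*g\lesssim|J|^{n-1}\int_J|\partial_s^nU_sg|\,ds.
$$
By (\ref{mult}) and density, $\|R^*\|_{L^2\to L^2}\lesssim d^{-n/4}$. Write $1/p=\tau/2+(1-\tau)/p_1$, with $0<\tau\le1$ and $1<p_1<\infty$. By (\ref{knopf}), $\|R^*\|_{L^{p_1}\to L^{p_1}}\lesssim d$. Linearizing the supremum and using the Riesz--Thorin theorem, we get $\|R^*\|_{L^p\to L^p}\lesssim1$ once we fix $n\ge4/\tau$.

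Next let $\|g\|_2=1$, and write $g=g_1+g_2$, where $g_1$ collects the harmonics of degree at most $d$. By (\ref{mult}) and Beckner's theorem, $U_sg_1$ and $\partial_sU_sg_1$ are bounded in $L^{q_0}$, uniformly in $s$ and $d$, for some fixed $q_0>2$. Integrating in $s$, $\|U^*g_1\|_{q_0}\lesssim1$. In the same way, (\ref{mult}) gives $\|U^*g_2\|_2\lesssim e^{-cd}$, while $\|U^*g_2\|_\infty\le C^d$ by Cauchy--Schwarz and (\ref{cap}). By H\"older's inequality, $\|U^*\|_{L^2\to L^{q_1}}\lesssim1$ for some fixed $q_1>2$. Interpolation between this bound and those of the preceding paragraph finishes the proof.
\end{proof}

\section{The standard gaussian measure}

From now on the measure is $d\gamma(x)=\varphi(|x|)\,dx$, where $\varphi(a)=(2\pi)^{-d/2}e^{-a^2/2}$. Its radial distribution is $d\nu(a)=\psi(a)\,da/a$, with $\psi(a):=d\,v_da^d\varphi(a)$. For $1\le p<\infty$ let
$$
z=z_p:=\frac{4-3p+\sqrt{17p^2-24p+8}}{4(p+1)}.
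$$
Thus $z_1=1/4$. Set $\Lambda_1:=2/\sqrt3$, and for $p>1$,
\begin{equation}\label{Lambda}
\Lambda_p:=\frac1{2\sqrt{z(1-z)}}\left(\frac{(1-z)\sqrt{4z-1}}{z}\right)^{1-1/p}.
\end{equation}

\begin{theorem}\label{gauss}
Consider $\mathbb{R}^d$ with the standard gaussian measure. For $d$ large, the three quantities
$$
\sup_{r>0}\|A_r\|_{L^1\to L^{1,\infty}},\qquad\sup_{r>0}\|A_r\|_{L^1\to L^1},\qquad\|M\|_{L^1\to L^{1,\infty}}
$$
are $\asymp(2/\sqrt3)^d$. If $1<p<\infty$ and $d\ge d_0(p)$, then
\begin{gather*}
\sup_{r>0}\|A_r\|_{L^p\to L^p}\asymp\|M\|_{L^p\to L^p}\asymp\Lambda_p^d,\\
\sup_{r>0}\|A_r\|_{L^p\to L^{p,\infty}}\asymp\|M\|_{L^p\to L^{p,\infty}}\asymp d^{-1/(2p)}\Lambda_p^d,
\end{gather*}
with constants depending only on $p$. In all cases, the lower bounds already hold for $A_r$ with $r^2=d(1-2z_p)/(1-z_p)$.
\end{theorem}

We begin with an estimate for the measure of a ball. It contains a free parameter $w$, which will later be allowed to depend on the point of integration. Let
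$$
V(a,r,w):=v_d\,r^d(1-w^2)^{d/2}\,\varphi\big(\sqrt{a^2+r^2-2arw}\big).
$$

\begin{lemma}\label{ball}
Fix $w_0<1$ and $L>0$. For all $a,r>0$ and $|w|\le w_0$, we have $\gamma B(ae_1,r)\gtrsim V(a,r,w)$. If in addition $r^2\le3d/4$ and $|ar-dw/(1-w^2)|\le L\sqrt d$, then $\gamma B(ae_1,r)\asymp V(a,r,w)$.
\end{lemma}

\begin{proof}
We have $\gamma B(ae_1,r)=\varphi(a)r^d\int_{|\xi|<1}e^{ar\xi_1-r^2|\xi|^2/2}\,d\xi$. Replacing $|\xi|^2$ by $1$ gives the lower bound
\begin{equation}\label{slice}
\varphi(a)r^de^{-r^2/2}\,v_{d-1}\int_{-1}^1e^{g(s)}ds,\qquad g(s):=ars+\tfrac{d-1}2\log(1-s^2).
\end{equation}
Since $g''\gtrsim-d$ near $w$, we have $g\ge g(w)-C$ on at least one of the two intervals of length $d^{-1/2}$ with endpoint $w$. As $v_{d-1}\asymp\sqrt d\,v_d$, the first assertion follows.

The function $s^{r^2}e^{-r^2s^2/2}$ increases on $(0,1]$, so if $r^2\le3d/4$ and $\rho\le1$,
$$
\int_0^\rho s^{d-2}e^{-r^2s^2/2}ds\le\frac{\rho^{d-1}e^{-r^2\rho^2/2}}{d-1-r^2}.
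$$
Using this on the slices where $\xi_1$ is constant, we see that (\ref{slice}) is also an upper bound, up to a constant factor. Finally, $g''\le1-d$ everywhere and $|g'(w)|\lesssim\sqrt d$, so $\int e^g\lesssim d^{-1/2}e^{g(w)}$.
\end{proof}

The number $\Lambda_p$ comes from the following extremal problem. Let $1<p<\infty$. For $(\beta,u)\in[0,\sqrt2]\times[-1,1]$ define
\begin{equation}\label{G}
t:=\sqrt{1-2\beta u+\beta^2},\qquad w:=\frac u{p'}+\frac\beta{2p},\qquad G:=t^{-1/p}\sqrt{\frac{1-u^2}{1-w^2}}.
\end{equation}
Note that $|w|\le1/p'+1/(\sqrt2p)<1$. Since $1-u^2\le t^2$, the function $G$ is continuous if we give it the value $0$ at $(1,1)$.

\begin{lemma}\label{max}
We have $\max G=\Lambda_p>1$. The maximum is attained at a single interior point, where
$$
w_*=\sqrt z,\qquad\beta_*=\frac{1-2z}{\sqrt z}<1,\qquad t_*=\frac{(1-z)\sqrt{4z-1}}z,
$$
and $1/4<z<0.281$. Writing $\Delta=|\beta-\beta_*|+|t-t_*|$, we have $G\le\Lambda_pe^{-c\Delta^2}$ everywhere, and $G\ge\Lambda_pe^{-C\Delta^2}$ for $\Delta$ small.
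\end{lemma}

\begin{proof}
If $u=\pm1$ then $G=0$, and if $\beta=0$ then $G\le1$. If $\beta=\sqrt2$, concavity of $\log(1-w^2)$ gives $G^{2p}\le2(1-u^2)/t^2$, and this is at most $1$ because $t^2-2(1-u^2)=(1-\sqrt2u)^2$. At $(\beta,u)=(1,1/2)$ we have $G=1$ and $\partial_\beta G\ne0$. So the maximum exceeds $1$ and is interior. At a maximum point $u\ne w$, since $u=w$ forces $\beta=2u$ and $G=1$.

The equation $\partial_\beta\log G=0$, and the result of substituting it into $\partial_u\log G=0$, are
\begin{equation}\label{crit}
wt^2=2(1-w^2)(\beta-u),\qquad ut^2=2(1-u^2)(\beta-w).
\end{equation}
Here $w\ne0$, for otherwise $u=\beta>0$ and then $w>0$. Eliminating $t^2$ and dividing by $u-w$, we get $\beta(1+uw)=u+w$. Consequently,
$$
\beta-u=\frac{w(1-u^2)}{1+uw},\qquad t^2=1-u^2+(\beta-u)^2=\frac{(1-u^2)(1+2uw+w^2)}{(1+uw)^2},
$$
and the first equation in (\ref{crit}) becomes $3w^2+2uw^3=1$. Therefore
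$$
u=\frac{1-3w^2}{2w^3},\qquad\beta=\frac{1-2w^2}w.
$$
Inserting these values in the definition of $w$, we find that $w^2$ is a root of
$$
P(x)=2(p+1)x^2+(3p-4)x-(p-1).
$$
The only positive root is $z$, and $P(1/4)<0<P(0.281)$. Since $\beta>0$, we have $w=\sqrt z$. Then $1-u^2=(4z-1)(1-z)^2/(4z^3)$ and $t^2=4z(1-u^2)$, which yields $t=t_*$ and $G=\Lambda_p$.

None of the quantities we divided by vanishes at the maximum. So at any nearby point the same identities hold with errors $O(|\nabla\log G|)$. Since the root $z$ is simple, the distance from that point to the maximum is $O(|\nabla\log G|)$. Hence the Hessian of $\log G$ at the maximum is nonsingular, and thus negative definite. As $(\beta,t)$ are smooth coordinates there, the last assertions follow from Taylor's formula and compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss} for $p=1$]
First we check (\ref{H}). Let $0.9\le\beta\le1$ and $B=B(ae_1,\beta a)$, and abbreviate $\theta(t)=\theta(\beta,t)$. For $1/2\le t\le1$ we apply Lemma \ref{ball} with $w=(1+\beta^2-t^2)/(2\beta)\in[0,7/8]$. Since $\beta\sqrt{1-w^2}=t\sin\theta(t)$, the result is
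$$
\psi(ta)\lesssim d\,\sin^{-d}\theta(t)\ \gamma B.
$$
By (\ref{theta}), on $[1/2,1]$ we have $\cos\theta(t)\ge1/4$ and $\partial_t\cos\theta(t)\ge0.12$, so $\sin\theta(t)\ge e^{c(1-t)}\sin\theta(1)$. Integration gives $\nu((a/2,a])\lesssim\sin^{-d}\theta(1)\,\gamma B$. For $4(1-\beta)<t\le1/2$, (\ref{mono}) and (\ref{cap}) show that $\sigma(\theta(t))\ge\sigma(\theta(1/2))\gtrsim\sin^d\theta(1)$, so $\nu((4(1-\beta)a,a/2])$ obeys the same bound. By (\ref{threequarters}), condition (\ref{H}) holds with $\Gamma=C\Lambda_1^d$, and Lemma \ref{large} gives $\|M\|_{L^1\to L^{1,\infty}}\lesssim\Lambda_1^d$.

As in \cite{A2}, we split the integral in (\ref{fubini}) at $|x|=r$. The density is radially decreasing, so if $|x|<r$,
$$
\gamma B(x,r)\ge\gamma B(re_1,r)\gtrsim\Lambda_1^{-d}\,\gamma B(0,r),
$$
by (\ref{H}) with $\beta=1$. If $|x|\ge r$, Lemma \ref{ball} with $w=r/(2|x|)$ gives $\gamma B(x,r)\gtrsim\Lambda_1^{-d}v_dr^d\varphi(|x|)$. Each part of the integral is thus $\lesssim\Lambda_1^d$.

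For the lower bound let $r^2=2d/3$, $\delta=d^{-1/2}$ and $f=\mathbf 1_{B(0,\delta)}/\gamma B(0,\delta)$. The shell $\{r-2\delta<|x|<r-\delta\}$ has measure $\asymp v_dr^d\varphi(r)$. On it, by the second part of Lemma \ref{ball} with $w=1/2$,
$$
A_rf(x)=\frac1{\gamma B(x,r)}\asymp\frac{\Lambda_1^d}{v_dr^d\varphi(r)}.
$$
Hence $\|A_r\|_{L^1\to L^{1,\infty}}\gtrsim\Lambda_1^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss} for $1<p<\infty$]
Write $\Lambda=\Lambda_p$, and fix $b\in(0,\beta_*)$ with $(1-b^2/4)^{-1/2}<\Lambda$. By Lemma \ref{small} and interpolation, the $L^p$ norm of $M_{(0,b]}$ is exponentially smaller than $\Lambda^d$. If $r>\sqrt2|x|$, then $B(x,r)$ contains half of $B(0,|x|)$, so $M_{(\sqrt2,\infty]}$ has weak type $(1,1)$ constant at most $2$, and $L^p$ norm $O(1)$. For the upper bounds it remains to study $M_{[b,\sqrt2]}$.

Let $f\ge0$, and put $F_a(\omega):=\psi(a)^{1/p}f(a\omega)$ for $\omega\in\mathbb{S}^{d-1}$, so that
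$$
\|f\|_p^p=\int_0^\infty\|F_a\|_{L^p(\sigma)}^p\,\frac{da}a.
$$
With $\theta=\theta(\beta,t)$, integration in polar coordinates gives
\begin{equation}\label{rep}
\psi(a)^{1/p}A_{\beta a}f(a\omega)=\int_0^\infty K(a,\beta,t)\,T_\theta F_{ta}(\omega)\,\frac{dt}t,
\end{equation}
where
$$
K(a,\beta,t):=\frac{\psi(a)^{1/p}\,\psi(ta)^{1/p'}\,\sigma(\theta)}{\gamma B(ae_1,\beta a)}.
$$
Let $b\le\beta\le\sqrt2$; then $K=0$ for $t\ge3$. If $0<\theta\le\pi/2$, let $u$, $w$ and $G$ be determined by $\beta$ and $t$ through (\ref{G}). By the law of sines, $t\sin\theta=\beta\sqrt{1-u^2}$, so $G=t^{1/p'}\sin\theta/(\beta\sqrt{1-w^2})$. The reason for our choice of $w$ is the identity $1+\beta^2-2\beta w=1/p+t^2/p'$, from which we get
\begin{equation}\label{K}
K(a,\beta,t)=d\ \frac{\sigma(\theta)}{\sin^d\theta}\ G^d\ \frac{V(a,\beta a,w)}{\gamma B(ae_1,\beta a)}.
\end{equation}
The last factor is $\lesssim1$ by Lemma \ref{ball}. Define $a_*>0$ by
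\begin{equation}\label{astar}
\beta_*a_*^2=\frac{w_*}{1-w_*^2},\quad\text{that is,}\quad a_*^2=\frac z{(1-z)(1-2z)}<0.9.
\end{equation}

We claim that for $b\le\beta\le\sqrt2$,
\begin{equation}\label{Kbound}
K(a,\beta,t)\lesssim\Lambda^d\left(\mathbf 1_{\{\Delta\le d^{-1/4},\ a^2\le0.9d\}}\,h(t)+d^{-2}\,t^{1/p'}\right),
\end{equation}
where $h(t):=\sqrt d\,e^{-cd(t-t_*)^2}\mathbf 1_{\{|t-t_*|\le d^{-1/4}\}}$.

If $\Delta>d^{-1/4}$ and $0<\theta\le\pi/2$, then (\ref{cap}), (\ref{K}) and Lemma \ref{max} give
$$
K\lesssim d\,G^{d-1}t^{1/p'}\lesssim d\,e^{-c\sqrt d}\Lambda^dt^{1/p'}.
$$
If $\theta>\pi/2$, then $\beta':=\sqrt{1+t^2}<\beta$ and $K(a,\beta,t)\le2K(a,\beta',t)$. The previous case applies to $(\beta',t)$, because $\theta(\beta',t)=\pi/2$ and $\beta'>1>\beta_*$.

If $\Delta\le d^{-1/4}$, then $\theta=\theta_*+O(d^{-1/4})$, where $\theta_*:=\theta(\beta_*,t_*)\in(0,\pi/2)$. So $K\lesssim\Lambda^dh(t)$, by (\ref{cap2}), (\ref{K}) and Lemma \ref{max}. Suppose that in addition $a^2>0.9d$. By (\ref{astar}), for $s$ in a fixed neighborhood of $w_*$,
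$$
\partial_s\log V(a,\beta a,s)=\beta a^2-d\,\frac{s}{1-s^2}\ge cd.
$$
Using Lemma \ref{ball} with $w+\eta$ instead of $w$, for a small fixed $\eta>0$, we see that the last factor in (\ref{K}) is exponentially small. This proves (\ref{Kbound}).

Let $\|f\|_p=1$, and let $T^*$ and $q$ be as in Lemma \ref{caps}. From (\ref{rep}) and (\ref{Kbound}) we get $M_{[b,\sqrt2]}f\lesssim\Lambda^d(H+R)$, where
\begin{align*}
H(a\omega)&:=\psi(a)^{-1/p}\,\mathbf 1_{\{a^2\le0.9d\}}\int_0^\infty h(t)\,T^*F_{ta}(\omega)\,\frac{dt}t,\\
R(a\omega)&:=\psi(a)^{-1/p}\,d^{-2}\int_0^3t^{1/p'}M_{\mathbb S}F_{ta}(\omega)\,\frac{dt}t.
\end{align*}
We apply Minkowski's inequality and the dilation invariance of $da/a$. By (\ref{knopf}), $\|R\|_p\lesssim1/d$, and by Lemma \ref{caps}, $\|H\|_p\lesssim\int h(t)\,dt/t\lesssim1$. Thus $\|M\|_{L^p\to L^p}\lesssim\Lambda^d$.

For the weak type, note that $\|h\|_{L^{p'}(dt/t)}\lesssim d^{1/(2p)}$. By Lemma \ref{caps} and H\"older's inequality, $\|H(a\,\cdot)\|_{L^q(\sigma)}\lesssim(\sqrt d/\psi(a))^{1/p}$. When $a^2\le0.9d$ we have $\psi'(a)=(d-a^2)\psi(a)/a\ge (d/10)\,\psi(a)/a$. So Chebyshev's inequality on each sphere, followed by the substitution $s=\psi(a)$, yields
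$$
\gamma\{H>\alpha\}\lesssim\frac1d\int_0^\infty\min\Big\{1,\Big(\frac{\sqrt d}{\alpha^ps}\Big)^{q/p}\Big\}\,ds\lesssim\frac1{\alpha^p\sqrt d},
$$
since $q>p$. Hence $\|M\|_{L^p\to L^{p,\infty}}\lesssim d^{-1/(2p)}\Lambda^d$.

We turn to the lower bounds. Let $a_0=a_*\sqrt d$ and $r=\beta_*a_0$, so $r^2=d(1-2z)/(1-z)\le2d/3$. Choose
$$
f(y):=\psi(|y|)^{-1/p}\,\mathbf 1_{[t_*a_0,\,t_*a_0+1]}(|y|),\qquad\text{so that}\quad\|f\|_p^p\asymp d^{-1/2}.
$$
Let $a\in[a_0,a_0+1]$, $\beta=r/a$ and $ta\in[t_*a_0,t_*a_0+1]$. Then $\Delta$ and $w-w_*$ are $O(d^{-1/2})$. Hence $G^d\asymp\Lambda^d$, and by (\ref{astar}) the second part of Lemma \ref{ball} applies. It follows from (\ref{K}) and (\ref{cap2}) that $K\asymp\sqrt d\,\Lambda^d$, and then from (\ref{rep}) that
$$
A_rf(a\omega)\asymp\Lambda^d\psi(a)^{-1/p}\qquad(a_0\le a\le a_0+1).
$$
Integrating, $\|A_rf\|_p^p\gtrsim\Lambda^{dp}d^{-1/2}$, so $\|A_r\|_{L^p\to L^p}\gtrsim\Lambda^d$. Finally, on the thinner shell $a_0\le a\le a_0+d^{-1/2}$ we have $\psi(a)\asymp\psi(a_0)$, and this shell has measure $\asymp\psi(a_0)/d$. Therefore
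\[
\|A_r\|_{L^p\to L^{p,\infty}}\gtrsim\frac{\Lambda^d\,d^{-1/p}}{\|f\|_p}\asymp d^{-1/(2p)}\Lambda^d.\qedhere
\]
\end{proof}

\section{Remarks on the constants}

Both sides of (\ref{old}) have the form $C^{d/p}$ with $C$ independent of $p$, but the true growth does not. By Theorem \ref{gauss} and Jensen's inequality (cf. \cite[Theorem 2.10]{A2}), $\Lambda_p^p$ is nonincreasing in $p$. It equals $1.1547\ldots$ at $p=1$, and by (\ref{Lambda}) it tends to $1.021\ldots$ as $p\to\infty$.

A comparison of Theorems \ref{radial} and \ref{gauss} shows that for $p=1$ the gaussian measure falls short of the worst rotationally invariant measures by a factor of order exactly $\sqrt d$. We do not know whether the identity in Theorem \ref{radial} holds in every dimension, nor whether $C$ can be taken to be $1$ in the bound for the maximal operator.

\end{document}
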